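\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\conp}{\textup{con}^+(\mathbb{D}^n)}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}

\title[Dimensions of Kleinian orbital sets: an elementary proof]{An elementary proof of the dimension formula for Kleinian orbital sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett and Fraser showed that the orbit of a non-empty bounded subset $C$ of hyperbolic space under a Kleinian group $\Gamma$ has upper box dimension $\max\{\ubd L(\Gamma), \ubd C, \delta(\Gamma)\}$, where $L(\Gamma)$ is the limit set and $\delta(\Gamma)$ is the Poincar\'e exponent. We give a short proof from first principles, valid for every Kleinian group in every dimension. It uses neither the dimension theory of limit sets nor the classification of elementary groups. Parabolic groups, which were previously treated by approximation with non-elementary geometrically finite groups, are handled by rescaling the convex hull of a Euclidean orbit.
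\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 37F32, 28A80; secondary: 30F40.
\\
\emph{Key words and phrases}: orbital set, Kleinian group, Poincar\'e exponent, upper box dimension, convex hull.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Kleinian orbital sets}

\subsection{Kleinian groups and their orbits}

Fix an integer $n \geq 2$. We model hyperbolic space by the open unit ball $\mathbb{D}^n \subseteq \mathbb{R}^n$ with the metric $2|dz|/(1-|z|^2)$. Its orientation preserving isometries form a group $\conp$ of M\"obius maps of $\mathbb{R}^n \cup \{\infty\}$, and a \emph{Kleinian group} is a discrete subgroup $\Gamma$ of $\conp$. We use discreteness in the following equivalent form: if $x \in \mathbb{D}^n$ and $Q \subseteq \mathbb{D}^n$ is compact, then $g(x) \in Q$ for only finitely many $g \in \Gamma$.

The \emph{orbital set} of $C \subseteq \mathbb{D}^n$ and the \emph{limit set} of $\Gamma$ are
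\[
\Gamma(C) = \bigcup_{g \in \Gamma} g(C) \qquad \text{and} \qquad L(\Gamma) = \overline{\Gamma(0)} \setminus \Gamma(0),
\]
where the closure is Euclidean. Thus $L(\Gamma)$ is a $\Gamma$-invariant subset of $S^{n-1}$, and it is empty only when $\Gamma$ is finite. For $g \in \conp$ put
\[
\rho_g = 1-|g(0)|^2 \in (0,1].
\]
The \emph{Poincar\'e exponent} of $\Gamma$ is
\[
\delta(\Gamma) = \inf\Big\{ s \geq 0 : \sum_{g \in \Gamma} \rho_g^s < \infty \Big\}.
\]
The usual definition has $(1-|g(0)|)/(1+|g(0)|)$ in place of $\rho_g$. This ratio lies between $\rho_g/4$ and $\rho_g$, so the exponent is the same.

\subsection{Dimension theory}

For a bounded set $E \subseteq \mathbb{R}^n$, let $N_r(E)$ be the least size of a cover of $E$ by sets of Euclidean diameter at most $r$. The \emph{upper box dimension} is
\[
\ubd E = \limsup_{r \to 0} \frac{\log N_r(E)}{-\log r},
\]
with the convention $\ubd \emptyset = 0$. It is monotone, and a set and its closure have the same upper box dimension, see \cite{falconer}.

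Non-elementary groups, meaning those with more than two limit points, satisfy $\delta(\Gamma) \leq \ubd L(\Gamma)$. Equality holds if the group is also geometrically finite, see Bishop and Jones \cite{bishopjones} and Stratmann and Urba\'nski \cite{su}. Elementary proofs of the inequality were given by Fraser \cite{fraserpoincare} and by Feng and Fraser \cite{feng}. It fails for \emph{parabolic} groups, meaning those with exactly one limit point. For these groups Iommi and Velozo \cite{iommi} recovered $\delta(\Gamma)$ as the box dimension of an orbit in the boundary, both numbers being $k/2$ for a group of rank $k$. None of these results is needed below.

\subsection{Inhomogeneous attractors}

Bartlett and Fraser \cite{bf} introduced Kleinian orbital sets as analogues of the inhomogeneous attractors of iterated function systems, which are surveyed in \cite{frasersurvey}. In both settings one must cover infinitely many copies of a set $C$. The standard method, see \cite{fraserinhom, bf}, covers the copies larger than the covering scale one at a time and the others collectively. We keep this method. The difficulty is in locating the small copies.

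\section{Main result}

We give a new proof of the following theorem, which is \cite[Theorem 2.1]{bf}.

\begin{thm}[Bartlett--Fraser] \label{main}
For every Kleinian group $\Gamma \leq \conp$ and every non-empty set $C \subseteq \mathbb{D}^n$ which is bounded in the hyperbolic metric,
\[
\ubd \Gamma(C) = \max\left\{\ubd L(\Gamma), \ubd C, \delta(\Gamma)\right\}.
\]
\end{thm}

Examples in \cite{bf} show that all three terms, and the boundedness of $C$, are necessary. The proof given there relies on the following inputs.
\begin{enumerate}
\item The inequality $\delta(\Gamma) \leq \ubd L(\Gamma)$ for non-elementary groups.
\item The classification of elementary groups, the values of their Poincar\'e exponents, and the box dimension of an inverted lattice.
\item The existence of non-elementary geometrically finite groups which contain a given parabolic group of rank $k$ and have exponents arbitrarily close to $k/2$.
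\item The equality $\delta(\Gamma) = \ubd L(\Gamma)$ for non-elementary geometrically finite groups with cusps.
\end{enumerate}

The proof in Section \ref{proof} dispenses with all four. For the lower bound we use the familiar separation of orbit points, as in \cite{fraserpoincare, feng}. However, we count these points in the orbital set itself rather than transferring them to the limit set, so one argument serves for all groups.

For the upper bound, the small copies of $C$ lie close to $L(\Gamma)$ as soon as there are two limit points. Versions of this were proved using loxodromic elements in \cite{bf, feng}; here it is read off from a distance formula. The main new step is for parabolic groups, where the small copies need not lie close enough to $L(\Gamma)$. We show that they can be covered using one ball for each large copy, so the Poincar\'e series controls the small copies as well as the large ones. The exponent never has to be computed.

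\section{Proof of Theorem \ref{main}} \label{proof}

All distances from now on are Euclidean. The notation $A \lesssim B$ means that $A \leq cB$ for a constant $c$ which may depend on $n$, $\Gamma$, $C$ and the exponents $s,t$, but not on the scale $r$ or on an element of $\Gamma$.

We use three textbook facts about M\"obius maps, see \cite[Chapter 3]{beardon}. A M\"obius map preserving $\mathbb{D}^n$ and fixing $0$ is orthogonal. A M\"obius map fixing $\infty$ is a Euclidean similarity. Finally, inversion in the sphere with centre $b$ and radius $\ell$ multiplies the distance between $x$ and $y$ by $\ell^2/(|x-b|\,|y-b|)$.

\subsection{Preliminary estimates}

The first lemma is standard.

\begin{lma} \label{distance}
If $g \in \conp$, $x,y \in \mathbb{D}^n$ and $\xi \in S^{n-1}$, then
\begin{gather}
\frac{\rho_g |x-y|}{4} \leq |g(x)-g(y)| \leq \frac{\rho_g |x-y|}{(1-|x|)(1-|y|)}, \label{inside} \\
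|g(\xi)-g(0)| = \frac{\rho_g}{|\xi - g^{-1}(0)|}. \label{boundary}
\end{gather}
\end{lma}

\begin{proof}
Let $a = g^{-1}(0)$. If $a=0$, then $g$ is orthogonal and the claims are clear. Otherwise, let $\sigma$ be inversion in the sphere with centre $a/|a|^2$ and squared radius $|a|^{-2}-1$. It preserves $\mathbb{D}^n$ and swaps $0$ and $a$, so $g\sigma$ is orthogonal. Hence $|g(0)|=|a|$ and, for $|x|,|y| \leq 1$,
\[
|g(x)-g(y)| = |\sigma(x)-\sigma(y)| = \frac{\rho_g|x-y|}{q(x)q(y)}, \qquad \text{where } q(x) = \Big| |a|x - \frac{a}{|a|} \Big|.
\]
Now use $1-|x| \leq q(x) \leq 2$, $q(0)=1$ and $q(\xi) = |\xi-a|$.
\end{proof}

The statement of the next lemma is not new either. It follows from Bieberbach's theorem on invariant affine subspaces, see \cite[Appendix B]{ctv}, and convex hulls of isometric orbits are studied in \cite{ctvorbits}. This weak form is all we need, and it has a direct proof by compactness.

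\begin{lma} \label{hull}
Let $G$ be a group of isometries of $\mathbb{R}^n$ whose orbit $X=G(0)$ is closed, and let $K$ be the closed convex hull of $X$. Then there is $R<\infty$ such that every point of $K$ is within distance $R$ of a point of $X$.
\end{lma}

\begin{proof}
Suppose that $y_j \in K$ and $\operatorname{dist}(y_j,X) \to \infty$. Since $G$ preserves $X$ and $K$, we may move each $y_j$ by an element of $G$ so that $0$ is a nearest point of $X$ to $y_j$. Then $|y_j| \to \infty$, and for all $x \in X$ we have $|y_j| \leq |y_j-x|$, that is, $2x \cdot y_j \leq |x|^2$. Along a subsequence, $y_j/|y_j|$ converges to a unit vector $u$, and $u \in K$ because $K$ is closed, convex and contains $0$. Dividing by $|y_j|$ and taking the limit gives $x \cdot u \leq 0$ for all $x \in X$, and hence for all $x \in K$. Taking $x=u$ is a contradiction.
\end{proof}

We can now locate the small copies.

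\begin{lma} \label{small}
Let $\Gamma$ be a Kleinian group and $t > \max\{\ubd L(\Gamma), \delta(\Gamma)\}$. For all $r \in (0,1)$, the set
\[
E_r = \{ g(0) : g \in \Gamma, \ \rho_g < r\}
\]
can be covered by $\lesssim r^{-t}$ balls of radius $\lesssim r$.
\end{lma}

\begin{proof}
If $L(\Gamma)$ is empty, then $\Gamma$ is finite and the claim is trivial. If $L(\Gamma)$ contains distinct points $\xi, \eta$, then for each $g \in \Gamma$ one of them is at distance at least $|\xi-\eta|/2$ from $g^{-1}(0)$. Its image under $g$ is a limit point, so \eqref{boundary} places $g(0)$ within $2\rho_g/|\xi-\eta|$ of $L(\Gamma)$. The claim follows since $N_r(L(\Gamma)) \lesssim r^{-t}$.

Suppose finally that $L(\Gamma) = \{p\}$, so that $\Gamma$ fixes $p$. We send $p$ to $\infty$ by the inversion
\begin{equation} \label{inversion}
J(v) = p + \frac{v-p}{|v-p|^2}, \qquad \text{for which} \qquad 1-|J(v)|^2 = \frac{1-2v \cdot p}{|v-p|^2}.
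\end{equation}
This involution fixes $0$ and swaps $\mathbb{D}^n$ with the half-space $H=\{v : v \cdot p < 1/2\}$. Thus $G = J\Gamma J$ is a group of similarities preserving $H$, and $G(0)$ consists of the points $v_g = J(g(0))$. Along any sequence of distinct elements of $\Gamma$ we have $g(0) \to p$, and so $|v_g| \to \infty$. Therefore $G(0)$ is closed. Also $G$ contains no strict contraction, since its powers would be distinct and would keep $0$ in a bounded set. Being a group, $G$ consists of isometries. These preserve the distance to $\partial H$, so $v_g \cdot p = 0$, and \eqref{inversion} gives
\begin{equation} \label{horosphere}
\rho_g = \frac{1}{1+|v_g|^2} \qquad \text{and} \qquad g(0) = p + \rho_g (v_g - p).
\end{equation}

Let $R$ be given by Lemma \ref{hull} and suppose $\rho_g<r$. The point $w = (\rho_g/r) v_g$ lies on the segment from $0$ to $v_g$, so $|w - v_h| \leq R$ for some $h \in \Gamma$. By \eqref{horosphere},
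\[
|g(0) - (p + r v_h)| = |r(w-v_h) - \rho_g p| \leq (R+1)r.
\]
Moreover $|w| \leq \sqrt{\rho_g}/r \leq r^{-1/2}$, so $|v_h| \leq (R+1)r^{-1/2}$ and $\rho_h \geq cr$, where $c = (R+2)^{-2}$. Hence $E_r$ is covered by the closed balls of radius $(R+1)r$ centred at the points $p+rv_h$ with $\rho_h \geq cr$. Since $t>\delta(\Gamma)$, the number of these balls is at most $\sum_{h \in \Gamma} (\rho_h/(cr))^t \lesssim r^{-t}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The lower bound}

Fix $x \in C$. If $g_j \in \Gamma$ and $g_j(0) \to \xi \in L(\Gamma)$, then $\rho_{g_j} \to 0$, and so $g_j(x) \to \xi$ by \eqref{inside}. Thus the closure of $\Gamma(C)$ contains both $C$ and $L(\Gamma)$, and it remains to show that $\delta(\Gamma) \leq \ubd \Gamma(C)$.

Let $\epsilon = (1-|x|)/8$. By discreteness, the set $F = \{f \in \Gamma : |f(x)-x| \leq 4\epsilon\}$ is finite. If $g,h \in \Gamma$ satisfy $\rho_g \geq r$ and $|g(x)-h(x)| \leq \epsilon r$, then \eqref{inside} with $y = g^{-1}h(x)$ shows that $h \in gF$. So a set of diameter at most $\epsilon r$ contains $g(x)$ for at most $\#F$ elements $g$ with $\rho_g \geq r$. For $s>t>\ubd \Gamma(C)$ and $r \in (0,1)$, it follows that
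\[
\#\{g \in \Gamma : \rho_g \geq r\} \leq \#F \cdot N_{\epsilon r}(\Gamma(C)) \lesssim r^{-t}.
\]
Grouping together the elements with $2^{-j} < \rho_g \leq 2^{1-j}$, we get
\[
\sum_{g \in \Gamma} \rho_g^s \lesssim \sum_{j=1}^\infty 2^{-js}\, 2^{jt} < \infty.
\]
Hence $\delta(\Gamma) \leq s$ for every $s>\ubd \Gamma(C)$, as required.

\subsubsection{The upper bound}

Fix $t$ larger than each of $\ubd L(\Gamma)$, $\ubd C$ and $\delta(\Gamma)$, and let $r \in (0,1)$. Since $C$ is hyperbolically bounded, $\lambda = (1-\sup_{x \in C}|x|)^{-2} \geq 1$ is finite. By \eqref{inside}, each $g \in \Gamma$ is $\lambda\rho_g$-Lipschitz on $C \cup \{0\}$.

If $\rho_g<r$, then $g(C)$ lies within $\lambda r$ of $g(0) \in E_r$. By Lemma \ref{small}, the union of these copies is covered by $\lesssim r^{-t}$ balls of radius $\lesssim r$, and therefore by $\lesssim r^{-t}$ sets of diameter $r$.

If $\rho_g \geq r$, then $r/(\lambda\rho_g) \leq 1$, and $t>\ubd C$ gives
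\[
N_r(g(C)) \leq N_{r/(\lambda\rho_g)}(C) \lesssim r^{-t}\rho_g^t.
\]
Adding the two contributions and using $t>\delta(\Gamma)$,
\[
N_r(\Gamma(C)) \lesssim r^{-t} + r^{-t}\sum_{g \in \Gamma} \rho_g^t \lesssim r^{-t}.
\]
Thus $\ubd \Gamma(C) \leq t$ for every such $t$, which proves the theorem. \qed

\end{document}
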